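\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\red}{\mathrm{r}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the absorption principle for Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a non degenerate representation of a Fell bundle $\cB$ over a locally compact group $G$, and let $U$ be a unitary representation of a closed subgroup $H$.
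Ferraro's absorption principle says that $T\otimes\Ind_H^G(U)$ is weakly equivalent to a family of representations induced from the conjugates of $H$.
We give a short proof, valid for all Banach *-algebraic bundles, by showing that these are subrepresentations of $T\otimes\Ind_H^G(U)$ which together span it.
We also give short proofs of two companion theorems of Ferraro: every representation of the reduction $\cB_H$ is inducible and, when $H$ has open normalizer, $C^*(\cB_H)=C^*_\red(\cB_H)$ if and only if $C^*_{H\uparrow\cB}(\cB)=C^*_\red(\cB)$.
\end{abstract}

\maketitle

\section{Introduction}

Induced representations of locally compact groups go back to Mackey \cite{Mackey} and Blattner \cite{Blattner}.
Rieffel \cite{Rieffel} recast them in terms of modules over C*-algebras, and Fell \cite{Fell,FD} extended them to Banach *-algebraic bundles.
Let $\cB=\{B_t\}_{t\in G}$ be such a bundle, $H$ a closed subgroup of $G$ and $\cB_H=\{B_t\}_{t\in H}$.
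Take a non degenerate representation $T$ of $\cB$ and a unitary representation $U$ of $H$.
For saturated $\cB$, Fell \cite[XI 13.9]{FD} obtained the unitary equivalence
\begin{equation}\label{equ:Fell}
T\otimes\Ind_H^G(U)\cong\Ind_H^\cB(T|_{\cB_H}\otimes U).
\end{equation}
Without saturation this may fail.
For Fell bundles, $H=\{e\}$ and $U$ trivial, the work of Exel and Ng \cite[Theorem 2.14]{ExNg}, which builds on Raeburn's \cite{Raeburn}, shows that it survives as a weak equivalence:
\begin{equation}\label{equ:ExNg}
T\otimes\lambda^G\approx\Ind_{\{e\}}^\cB(T|_{B_e}),
\end{equation}
where $\lambda^G$ is the left regular representation.

Ferraro \cite{Fer20,Fer23} found the statement that holds for every $\cB$ and $H$.
Writing ${}_tU$ for the representation $tht^{-1}\mapsto U_h$ of $tHt^{-1}$, it reads
\begin{equation}\label{equ:Ferraro}
T\otimes\Ind_H^G(U)\approx\bigl\{\Ind_{tHt^{-1}}^\cB(T|_{\cB_{tHt^{-1}}}\otimes{}_tU)\bigr\}_{t\in G}.
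\end{equation}
This is \cite[Theorem 4.1]{Fer23} for Fell bundles and \cite[Corollary 4.14]{Fer23} in general.
The proof given there, the only one we know of, takes several pages.
It embeds the direct sum of the right hand side into $\ell^2(G)\otimes(T\otimes\Ind_H^G(U))$, by means of an auxiliary map built from Cauchy sequences.
It checks the intertwining relation on matrix coefficients and then, following Exel and Ng, translates the range of the embedding until it fills the space.
The case of Banach *-algebraic bundles is deduced afterwards, using the bundle C*-completion and the solution of Fell's positivity problem.

Our observation is that all the representations in \eqref{equ:Ferraro} can be realized on a single space of functions, $C_c(G,X\otimes Y)$, where $X$ and $Y$ are the spaces of $T$ and $U$.
One inner product and one action of $\cB$ serve for all of them.
The whole space gives the left hand side.
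The functions
\begin{equation*}
s\mapsto T_{f(st^{-1})}\xi\otimes\eta,
\end{equation*}
with $f$ a cross-section of $\cB$, give the $t$-th member of the right hand side.
As $t$ varies these functions take all the values $T_b\xi\otimes\eta$ at every point, so they span a dense subspace, and \eqref{equ:Ferraro} follows.

The functions, the formula for the inner product and the density criterion all occur in Ferraro's proof, and we claim no originality for them.
The saving comes from letting the subspaces overlap inside one copy of $T\otimes\Ind_H^G(U)$.
The amplification, the translations and the auxiliary map are then unnecessary, and the intertwining relation is a pointwise identity.
Positivity of the inducing representations is a by-product, so neither the positivity theorem nor the C*-completion is used.
The same argument gives \eqref{equ:Fell}, \eqref{equ:ExNg} and quasi-equivalence in \eqref{equ:Ferraro}.

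Two other principal results of \cite{Fer23} also admit brief proofs, and we include them.
For a Fell bundle $\cB$ they say the following.
\begin{enumerate}
\item Every representation of $\cB_H$ can be induced to $\cB$ \cite[Theorem 2.2]{Fer23}.
\item If $H$ has open normalizer, then $C^*(\cB_H)=C^*_\red(\cB_H)$ exactly when all the representations induced from $\cB_H$ factor through $C^*_\red(\cB)$ \cite[Theorem 5.8]{Fer23}.
\end{enumerate}

Section \ref{sec:induction} recalls Fell's induction process and proves (1).
Section \ref{sec:absorption} proves \eqref{equ:Ferraro}, using only the definitions of section \ref{sec:induction}.
Section \ref{sec:weak} proves (2).
No result of \cite{Fer20,Fer23} or \cite{ExNg} is assumed.

\section{Induction and positivity}\label{sec:induction}

Our terminology is that of \cite{FD}.
Groups are locally compact and Hausdorff, with no countability assumption, and $H\leqslant G$ means that $H$ is a closed subgroup.
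Integrals are taken against left Haar measures, so $\int_GF(st^{-1})\,ds=\Delta_G(t)\int_GF(s)\,ds$.
For $h\in H$ we put $\Delta_H^G(h)=\Delta_G(h)/\Delta_H(h)$.
Inner products are linear in the second variable, and $\odot$ is the algebraic tensor product.

Let $\cB=\{B_t\}_{t\in G}$ be a Banach *-algebraic bundle and $C_c(\cB)$ the space of its continuous cross-sections with compact support.
Every element of $\cB$ is a value of some $f\in C_c(\cB)$, by the theorem of Douady and dal Soglio-H\'erault \cite[Appendix]{Fell}.
For $b\in B_r$ we set $(bf)(s)=bf(r^{-1}s)$.

A representation is a strongly continuous *-representation on a Hilbert space, non degenerate unless we say otherwise.
If $T$ is one, then $T|_{B_e}$ is non degenerate too, because $\|T_b\xi\|^2=\langle\xi,T_{b^*b}\xi\rangle$.
Given a unitary representation $V$ of $G$, the representation $T\otimes V$ sends $b\in B_r$ to $T_b\otimes V_r$.
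We write $\tilde T$ for the integrated form of $T$, a representation of the enveloping C*-algebra $C^*(\cB)$ of $L^1(\cB)$.
The weak containment $R\preceq\{T^i\}_i$ means $\bigcap_i\ker\tilde T^i\subset\ker\tilde R$ or, equivalently, $\|\tilde R_f\|\leq\sup_i\|\tilde T^i_f\|$ for all $f\in C_c(\cB)$.
Weak containment in both directions is denoted $\approx$.

Given $H\leqslant G$ and a representation $S\colon\cB_H\to\bB(Z)$, consider on $C_c(\cB)\odot Z$ the sesquilinear form
\begin{equation}\label{equ:form}
[f\odot\zeta,g\odot\zeta']_S=\int_H\int_G\Delta_H^G(h)^{1/2}\langle\zeta,S_{f(s)^*g(sh)}\zeta'\rangle\,ds\,dh.
\end{equation}
The representation $S$ is \emph{$\cB$-positive} when this form is positive semidefinite.
By \cite[XI 8.6--8.9 and 9.26]{FD}, this happens if and only if
\begin{equation}\label{equ:criterion}
\sum_{i,j=1}^n\langle\zeta_i,S_{b_i^*b_j}\zeta_j\rangle\geq0
\end{equation}
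whenever $\zeta_1,\dots,\zeta_n\in Z$ and $b_1,\dots,b_n\in\cB$ lie over a single coset $tH$.
In that case we let $Z_S$ be the Hausdorff completion of $C_c(\cB)\odot Z$ and $f\otimes\zeta$ the class of $f\odot\zeta$.
The \emph{induced representation} acts on $Z_S$ by
\begin{equation*}
\Ind_H^\cB(S)_b(f\otimes\zeta)=bf\otimes\zeta.
\end{equation*}
Rescaling the Haar measure of $H$ does not change its unitary equivalence class.
For the trivial line bundle over $G$ this construction is the usual $\Ind_H^G$.

The next theorem answers a question of Fell \cite[p.~1159]{FD}.
Ferraro proves it by taking a square root of $(b_i^*b_j)_{i,j}$ in a C*-algebra of matrices.
We use instead an approximate unit of the form $\sum_kc_kc_k^*$, a familiar device in Morita theory (compare \cite{Brown}).

\begin{theorem}[{\cite[Theorem 2.2]{Fer23}}]\label{thm:positivity}
Let $\cB$ be a Fell bundle over $G$ and $H\leqslant G$.
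Every representation $S$ of $\cB_H$, degenerate or not, is $\cB$-positive.
\end{theorem}
\begin{proof}
Take $b_1,\dots,b_n$ over $tH$ and $\varepsilon>0$.
Using the unitization of $B_e$, put
\begin{equation*}
a=\sum_kb_kb_k^*,\qquad c_k=(a+\varepsilon)^{-1/2}b_k,\qquad u=\sum_kc_kc_k^*=a(a+\varepsilon)^{-1}.
\end{equation*}
Since $b_jb_j^*\leq a$, we have $\|b_j-ub_j\|^2\leq\|(1-u)a(1-u)\|\leq\varepsilon$.
Each $c_k^*b_j$ belongs to $\cB_H$, so
\begin{equation*}
\sum_{i,j}\langle\zeta_i,S_{b_i^*ub_j}\zeta_j\rangle=\sum_k\Bigl\|\sum_jS_{c_k^*b_j}\zeta_j\Bigr\|^2\geq0.
\end{equation*}
Letting $\varepsilon\to0$ gives \eqref{equ:criterion}.
\end{proof}

\section{The absorption principle}\label{sec:absorption}

Let $Z$ be a Hilbert space.
We call a subspace $E\subset C_c(G,Z)$ \emph{dense} if every $v\in C_c(G,Z)$ is the uniform limit of a sequence in $E$ with supports in a common compact set.
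The following criterion is standard (see \cite[II 14.6]{FD}).

\begin{lemma}\label{lem:density}
A subspace $E\subset C_c(G,Z)$ is dense if $C_c(G)E\subset E$ and, for each $s\in G$, the set $\{u(s)\colon u\in E\}$ is dense in $Z$.
\end{lemma}
\begin{proof}
Fix $v$, a compact neighbourhood $D$ of $\supp v$ and $\varepsilon>0$.
Cover $\supp v$ by finitely many open sets $O_i\subset D$ for which there are $u_i\in E$ with $\|v(s)-u_i(s)\|<\varepsilon$ on $O_i$.
Choose non negative $\varphi_i\in C_c(O_i)$ whose sum is at most $1$ and equals $1$ on $\supp v$.
Then $\sum_i\varphi_iu_i$ belongs to $E$, vanishes off $D$ and is uniformly within $\varepsilon$ of $v=\sum_i\varphi_iv$.
\end{proof}

\begin{theorem}\label{thm:absorption}
Let $\cB$ be a Banach *-algebraic bundle over $G$, $H\leqslant G$, $T\colon\cB\to\bB(X)$ a non degenerate representation and $U\colon H\to\bB(Y)$ a unitary representation.
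For $t\in G$ put $S^t=T|_{\cB_{tHt^{-1}}}\otimes{}_tU$.
Then each $S^t$ is $\cB$-positive, and there are isometries $J_t$ intertwining $\Ind_{tHt^{-1}}^\cB(S^t)$ with $T\otimes\Ind_H^G(U)$ whose ranges together span a dense subspace.
In particular,
\begin{equation*}
T\otimes\Ind_H^G(U)\approx\bigl\{\Ind_{tHt^{-1}}^\cB(S^t)\bigr\}_{t\in G}.
\end{equation*}
\end{theorem}
\begin{proof}
Write $Z=X\otimes Y$ and $R=T\otimes\Ind_H^G(U)$.
For $u,v\in C_c(G,Z)$ and $b\in B_r$ define
\begin{align*}
[u,v]&=\int_H\int_G\Delta_H^G(h)^{1/2}\langle u(s),(1\otimes U_h)v(sh)\rangle\,ds\,dh,\\
(b\cdot u)(s)&=(T_b\otimes1)u(r^{-1}s).
\end{align*}
Both operations respect uniform convergence with supports in a compact set $D$; for the first one, note that the integrand vanishes unless $s\in D$ and $h\in D^{-1}D$.
Identify the function $s\mapsto\varphi(s)\,\xi\otimes\eta$ with the vector $\xi\otimes(\varphi\otimes\eta)\in X\otimes Y_U$.
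On the span $C_c(G)\odot X\odot Y$ of these functions, the two operations are the inner product of $X\otimes Y_U$ and the representation $R$, by the definition of $\Ind_H^G(U)$.
This span is dense by lemma \ref{lem:density}.
Hence $[\ ,\ ]$ is positive semidefinite on $C_c(G,Z)$, its Hausdorff completion is $X\otimes Y_U$, and $R_b$ is given by $u\mapsto b\cdot u$.

Fix $t\in G$ and give $tHt^{-1}$ the Haar measure carried over from $H$ by conjugation.
Note that $\Delta_{tHt^{-1}}^G(tht^{-1})=\Delta_H^G(h)$.
Define a linear map $j_t\colon C_c(\cB)\odot Z\to C_c(G,Z)$ by
\begin{equation*}
j_t(f\odot\zeta)(s)=\Delta_G(t)^{-1/2}(T_{f(st^{-1})}\otimes1)\zeta.
\end{equation*}
Replacing $s$ by $st$ in the inner integral, we get
\begin{align*}
[j_t(f\odot\zeta),j_t(g\odot\zeta')]
&=\Delta_G(t)^{-1}\int_H\int_G\Delta_H^G(h)^{1/2}\langle\zeta,(T_{f(st^{-1})^*g(sht^{-1})}\otimes U_h)\zeta'\rangle\,ds\,dh\\
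&=\int_H\int_G\Delta_H^G(h)^{1/2}\langle\zeta,S^t_{f(s)^*g(stht^{-1})}\zeta'\rangle\,ds\,dh\\
&=[f\odot\zeta,g\odot\zeta']_{S^t}.
\end{align*}
Thus $S^t$ is $\cB$-positive and $j_t$ induces an isometry $J_t\colon Z_{S^t}\to X\otimes Y_U$.
It intertwines $R^t:=\Ind_{tHt^{-1}}^\cB(S^t)$ with $R$, because $j_t(bf\odot\zeta)=b\cdot j_t(f\odot\zeta)$ pointwise.

Let $E$ be the sum of the ranges of all the $j_t$.
It is stable under $C_c(G)$, since multiplying $j_t(f\odot\zeta)$ by $\varphi$ amounts to multiplying $f$ by $s\mapsto\varphi(st)$.
For fixed $s$, the element $f(st^{-1})$ runs through the whole of $\cB$ as $t$ and $f$ vary.
So $\{u(s)\colon u\in E\}$ contains every $T_b\xi\otimes\eta$, and it is dense in $Z$ because $T$ is non degenerate.
By lemma \ref{lem:density}, the ranges of the $J_t$ span a dense subspace of $X\otimes Y_U$.

Finally, $\tilde R_aJ_t=J_t\tilde R^t_a$ for all $a\in C^*(\cB)$ and $t\in G$.
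Therefore $\tilde R_a=0$ if and only if $\tilde R^t_a=0$ for every $t$.
\end{proof}

\begin{corollary}\label{cor:classical}
In the situation of theorem \ref{thm:absorption}, \eqref{equ:ExNg} holds, and \eqref{equ:Fell} holds if $\cB$ is saturated.
\end{corollary}
\begin{proof}
For $H=\{e\}$ and $U$ trivial, $\Ind_H^G(U)=\lambda^G$ and $S^t=T|_{B_e}$ for all $t$.
This gives \eqref{equ:ExNg}.
If $\cB$ is saturated, then $B_sB_{s^{-1}}$ spans a dense subspace of $B_e$, so $T(B_s)X$ spans a dense subspace of $X$ for each $s$.
Lemma \ref{lem:density} now applies to the range of $j_e$ alone, and $J_e$ is unitary.
\end{proof}

\begin{remark}
The representations $R$ and $\bigoplus_tR^t$ of the proof are in fact quasi-equivalent.
Each $R^t$ is contained in $R$.
Conversely, a non zero projection $P$ commuting with $R$ satisfies $PJ_t\neq0$ for some $t$, so no non zero subrepresentation of $R$ is disjoint from $\bigoplus_tR^t$.
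\end{remark}

\section{Subgroups and weak containment}\label{sec:weak}

From now on $\cB$ is a Fell bundle over $G$ and $H\leqslant G$.
We use three general facts from Fell's theory.
\begin{enumerate}
\item[(F1)] Restriction to $\cB_H$ and induction from $\cB_H$ preserve weak containment \cite[VIII 21.20 and XI 12.4]{FD}.
\item[(F2)] $\Ind_H^\cB(\Ind_{\{e\}}^{\cB_H}(\pi))\cong\Ind_{\{e\}}^\cB(\pi)$ for every representation $\pi$ of $B_e$ \cite[XI 12.15]{FD}.
\item[(F3)] Some representation of $\cB$ is faithful on $B_e$ \cite[VIII 16.10]{FD}.
\end{enumerate}

The algebras $C^*_{H\uparrow\cB}(\cB)$ and $C^*_{H\uparrow G}(\cB)$ are the quotients of $C^*(\cB)$ determined by the seminorms
\begin{equation*}
\|f\|_{H\uparrow\cB}=\sup_S\bigl\|\widetilde{\Ind_H^\cB(S)}_f\bigr\|,\qquad
\|f\|_{H\uparrow G}=\sup_{T,U}\bigl\|\bigl(T\otimes\Ind_H^G(U)\bigr)^{\sim}_f\bigr\|,
\end{equation*}
where $S$, $T$ and $U$ run over the representations of $\cB_H$, $\cB$ and $H$, respectively.
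In \cite{Fer23} the second algebra is introduced as the image of $C^*(\cB)$ in $M(C^*(\cB)\otimes Q)$, where $Q$ is the quotient of $C^*(G)$ by the common kernel of the representations induced from $H$.
The two definitions agree, because the tensor products of the integrated forms of $T$ and $\Ind_H^G(U)$ separate the points of the minimal tensor product, hence those of its multiplier algebra.

The reduced algebra $C^*_\red(\cB)$ corresponds to $\|f\|_\red=\|f\|_{\{e\}\uparrow\cB}$, and an equality between two of these algebras means that the seminorms coincide.
By (F2), $\|f\|_\red\leq\|f\|_{H\uparrow\cB}$.
We call a representation \emph{reduced} if its integrated form factors through $C^*_\red(\cB)$.
By (F1), this means that it is weakly contained in $\Ind_{\{e\}}^\cB(\pi)$, for any given faithful representation $\pi$ of $B_e$.

The first lemma holds for every closed subgroup.
It rests on the classical fact that $\lambda^G|_H\preceq\lambda^H$ (see \cite[Appendix F]{BHV}), whose proof we include.

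\begin{lemma}\label{lem:reduced}
If $R$ is a reduced representation of $\cB$, then $R|_{\cB_H}$ is a reduced representation of $\cB_H$.
\end{lemma}
\begin{proof}
There is a continuous $\beta\geq0$ on $G$ such that $\int_H\beta(h^{-1}s)\,dh=1$ for all $s$ and $\supp\beta\cap HC$ is compact for every compact $C$.
This is a Bruhat function \cite[Ch.~VII, \S2, no.~4]{Bourbaki} composed with inversion.
For $v\in C_c(G)$ set $(Wv)(s,h)=\beta(s)^{1/2}v(hs)$.
Replacing $s$ by $h^{-1}s$ shows that $W$ extends to an isometry $L^2(G)\to L^2(G)\otimes L^2(H)$, and $W$ intertwines $\lambda^G|_H$ with $1\otimes\lambda^H$.
So $\lambda^G|_H$ is contained in a multiple of $\lambda^H$.

Choose $T$ as in (F3).
Then $R\preceq T\otimes\lambda^G$ by \eqref{equ:ExNg}.
Using (F1), the containment just proved and \eqref{equ:ExNg} for $\cB_H$, we obtain
\begin{equation*}
R|_{\cB_H}\preceq T|_{\cB_H}\otimes\lambda^G|_H\preceq T|_{\cB_H}\otimes\lambda^H\approx\Ind_{\{e\}}^{\cB_H}(T|_{B_e}).\qedhere
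\end{equation*}
\end{proof}

The second lemma is \cite[Lemma 3.5(1)]{Fer23}, where it is assembled from Fell's theorems on normal and on open subgroups.
We prove it directly, by the usual method of concentrating vectors near the unit.

\begin{lemma}\label{lem:restriction}
If the normalizer $N$ of $H$ is open, then $S\preceq\Ind_H^\cB(S)|_{\cB_H}$ for every representation $S\colon\cB_H\to\bB(Z)$.
\end{lemma}
\begin{proof}
We have $\Delta_H^G=1$, since $N$ is open in $G$ and $H$ is normal in $N$.
Put $R=\Ind_H^\cB(S)|_{\cB_H}$, and fix $\zeta\in Z$, $c\in B_e$ and $a\in C_c(\cB)$ with $a(e)=c$.
For each neighbourhood $O\subset N$ of $e$ choose a non negative $\varphi\in C_c(G)$, supported in $O$, such that
\begin{equation*}
d\mu_O(s,h)=\varphi(s)\varphi(sh)\,ds\,dh
\end{equation*}
is a probability measure on $N\times H$.
It is concentrated on $O\times(H\cap O^{-1}O)$, so $\int F\,d\mu_O\to F(e,e)$ for every continuous $F$ as $O$ shrinks.

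Let $x_O=\varphi a\otimes\zeta$.
For $k\in H$ and $b\in B_k$, formula \eqref{equ:form} gives
\begin{align*}
\langle x_O,R_bx_O\rangle
&=\int_N\int_H\varphi(s)\varphi(k^{-1}sh)\langle\zeta,S_{a(s)^*ba(k^{-1}sh)}\zeta\rangle\,dh\,ds\\
&=\int\langle\zeta,S_{a(s)^*ba(sh)}\zeta\rangle\,d\mu_O(s,h),
\end{align*}
where we replaced $h$ by $(s^{-1}ks)h$, using that $s^{-1}ks\in H$.
For $w\in C_c(\cB_H)$, the function $(s,h)\mapsto\int_H\langle\zeta,S_{a(s)^*w(k)a(sh)}\zeta\rangle\,dk$ is continuous on $N\times H$.
Hence
\begin{equation*}
\langle x_O,\tilde R_wx_O\rangle\to\langle S_c\zeta,\tilde S_wS_c\zeta\rangle.
\end{equation*}
Likewise $\|x_O\|^2=\int\langle\zeta,S_{a(s)^*a(sh)}\zeta\rangle\,d\mu_O\to\|S_c\zeta\|^2$.
Taking $w=v^**v$ with $v\in C_c(\cB_H)$, we get $\|\tilde S_vS_c\zeta\|\leq\|\tilde R_v\|\,\|S_c\zeta\|$.
As $c$ runs through an approximate unit of $B_e$, $S_c\zeta$ tends to $\zeta$.
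Thus $\|\tilde S_v\|\leq\|\tilde R_v\|$.
\end{proof}

\begin{proposition}[{compare \cite[Corollary 4.13]{Fer23}}]\label{prop:norms}
If $H$ has open normalizer, then for all $f\in C^*(\cB)$
\begin{equation*}
\|f\|_{H\uparrow G}=\sup_{t\in G}\|f\|_{tHt^{-1}\uparrow\cB}.
\end{equation*}
If, in addition, $H$ is normal or $\cB$ is saturated, then $C^*_{H\uparrow G}(\cB)=C^*_{H\uparrow\cB}(\cB)$.
\end{proposition}
\begin{proof}
The inequality $\leq$ follows from theorem \ref{thm:absorption}.
For the converse, let $K=tHt^{-1}$, take a representation $S$ of $\cB_K$ and put $T=\Ind_K^\cB(S)$.
Lemma \ref{lem:restriction}, (F1) and theorem \ref{thm:absorption} for the trivial representation $1$ of $H$ give
\begin{equation*}
\Ind_K^\cB(S)\preceq\Ind_K^\cB(T|_{\cB_K})\preceq T\otimes\Ind_H^G(1).
\end{equation*}
The last claim is now clear for normal $H$.
For saturated $\cB$, \eqref{equ:Fell} gives $\|f\|_{H\uparrow G}\leq\|f\|_{H\uparrow\cB}$, which is the missing inequality.
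\end{proof}

\begin{theorem}[{\cite[Theorem 5.8 and Corollary 5.9]{Fer23}}]\label{thm:subgroups}
Let $\cB$ be a Fell bundle over $G$ and suppose $H\leqslant G$ has open normalizer.
Then $C^*(\cB_H)=C^*_\red(\cB_H)$ if and only if $C^*_{H\uparrow\cB}(\cB)=C^*_\red(\cB)$.
Both equalities hold if $C^*_{H\uparrow G}(\cB)=C^*_\red(\cB)$, and in particular if $C^*(\cB)=C^*_\red(\cB)$.
\end{theorem}
\begin{proof}
Let $S$ be a representation of $\cB_H$.
If $S$ is reduced, then so is $\Ind_H^\cB(S)$, by (F1) and (F2).
If $\Ind_H^\cB(S)$ is reduced, then so is its restriction to $\cB_H$, by lemma \ref{lem:reduced}, and hence so is $S$, by lemma \ref{lem:restriction}.
Letting $S$ vary proves the equivalence.
The last sentence follows from the inequalities
\begin{equation*}
\|f\|_\red\leq\|f\|_{H\uparrow\cB}\leq\|f\|_{H\uparrow G}\leq\|f\|,
\end{equation*}
the middle one being part of proposition \ref{prop:norms}.
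\end{proof}

\end{document}
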